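# Order complex models for graph magnitude homology, and the Whitney twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asao and Izumihara expressed the magnitude homology of a graph as the relative homology of a pair of simplicial complexes. We replace the pair by the order complex of one explicit poset, for every graph and every length, at the level of homotopy types. Using this model we prove that graphs related by a Whitney twist along an edge have the same magnitude homotopy type. This answers a question of Hepworth and Willerton. We also show that the corresponding statement for Roff's sycamore twists is false.

## 1. Introduction

### Notation

Graphs are finite, simple and connected, and homology is integral. Let $X$ be a graph with vertex set $V$ and path metric $d$. The length of a tuple $\mathbf x=(x_0,\dots,x_k)$ of vertices is $L(\mathbf x)=\sum_i d(x_{i-1},x_i)$.

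The tuples of length at most $\ell$ form a simplicial set $N_\ell$, in which faces delete entries and degeneracies repeat them. The *magnitude homotopy type* is
$$M^\ell(X)=N_\ell/N_{\ell-1}=\bigvee_{a,b\in V}M^\ell(a,b),$$
where $M^\ell(a,b)$ consists of the tuples from $a$ to $b$. Its reduced homology is magnitude homology [HW]:
$$MH_{k,\ell}(a,b)=\widetilde H_k(M^\ell(a,b)).$$
Put $M^\ell(a,\cdot)=\bigvee_b M^\ell(a,b)$. We add the graph to the notation when necessary.

Let $C(X)$ be the unnormalized chain complex on all tuples, filtered by length. The homology of its filtration stages is blurred magnitude homology [O]. Its spectral sequence is the magnitude-path spectral sequence, whose second page contains path homology [A, HR].

We write $\Delta P$ for the order complex of a poset $P$. We use the conventions $\Sigma\emptyset=S^0$ and $S/\emptyset=S_+$.

### Previous results

*Models.* For $\ell\ge3$, Asao and Izumihara [AI] constructed a simplicial pair with
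$$C_*(K_\ell(a,b),K'_\ell(a,b))\cong MC_{*+2,\ell}(a,b),$$
where $MC$ is the magnitude chain complex. Their key idea was to give each vertex a time coordinate.

Tajima and Yoshinaga [TY] extended this to metric spaces, using the *causal order*
$$(x,s)\le(y,s')\iff d(x,y)\le s'-s.$$
They also identified $M^\ell(a,b)$ with the double suspension of the Asao–Izumihara pair. Both models are relative: one divides by a subcomplex defined by a length condition.

Kaneta and Yoshinaga [KY] gave descriptions by absolute order complexes. These apply when $\ell=d(a,b)$, or below the minimal length of a 4-cut. Absolute descriptions are also known for the directed metric of a graded poset; see [Ki].

*Twists.* Leinster [L] proved that magnitude is invariant under a Whitney twist with adjacent gluing vertices, and that adjacency is needed. In 2015 Hepworth and Willerton [HW] asked whether magnitude homology is invariant too.

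Roff [R] extended Leinster's theorem to sycamore twists, and [TY] extended it further to metric spaces. These results give equality of Euler characteristics only. To my knowledge, the homological question has remained open for both kinds of twist.

### New results

Give $V\times\mathbb Z$ the causal order, and define
$$P_\ell(a)=\{(x,s)>(a,0): s\le\ell\},\qquad I_\ell(a,b)=\{y:(a,0)<y<(b,\ell)\}.$$

**Theorem A.** For every graph, every $\ell\ge1$ and every vertex $a$,
$$M^\ell(a,\cdot)\simeq\Sigma\,\Delta P_\ell(a).$$
If $d(a,b)\le\ell$, then also
$$\Sigma^2\Delta I_\ell(a,b)\simeq M^\ell(a,b)\vee\Sigma M^{\ell-1}(a,b).$$
In particular, for all $k$ we have $\bigoplus_bMH_{k,\ell}(a,b)\cong\widetilde H_{k-1}(\Delta P_\ell(a))$ and
$$\widetilde H_{k-2}(\Delta I_\ell(a,b))\cong MH_{k,\ell}(a,b)\oplus MH_{k-1,\ell-1}(a,b).\tag{1}$$

Thus neither the subcomplex of [AI, TY] nor the hypotheses of [KY] are needed. By induction on $\ell$, formula (1) determines every group $MH_{k,\ell}(a,b)$.

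The complex $\Delta I_\ell(a,b)$ has dimension $\ell-2$. So (1) also shows that $X$ is diagonal (that is, $MH_{k,\ell}=0$ for $k\neq\ell$) if and only if all intervals of $V\times\mathbb Z$ are Cohen–Macaulay over $\mathbb Z$.

**Theorem B.** Let $X=G\cup H$, where $G\cap H$ is a single edge $K$ with ends $p,q$. Let $Y$ be obtained by gluing $G$ and $H$ along $K$ with $p$ and $q$ exchanged. Then the following hold for all $k$ and $\ell$.

1. $M^\ell(X)\simeq M^\ell(Y)$. In particular, $MH_{k,\ell}(X)\cong MH_{k,\ell}(Y)$.
2. If $a,b\notin K$, then $M^\ell(X;a,\cdot)\simeq M^\ell(Y;a,\cdot)$ and $MH_{k,\ell}(X;a,b)\cong MH_{k,\ell}(Y;a,b)$.
3. $C(X)$ and $C(Y)$ are filtered chain homotopy equivalent. Hence their blurred magnitude homologies are isomorphic, and so are their magnitude-path spectral sequences from the first page on.

This covers every Whitney twist with adjacent gluing vertices, since the joining edge can be added to both pieces without changing $X$ or $Y$.

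A *sycamore twist* [R] reglues $G$ and $H$ along a common subgraph $K$ by an automorphism $\alpha$ of $K$. The subgraph $K$ must be isometrically embedded in both resulting graphs. Moreover, each vertex $h$ of $H$ must satisfy one of two conditions:

- $h$ *projects* to $K$: some $\pi(h)\in K$ has $d(h,c)=d(h,\pi(h))+d(\pi(h),c)$ for all $c\in K$;
- $d(h,c)=d(h,\alpha c)$ for all $c\in K$.

**Theorem C.** There are graphs with at most 13 vertices that differ by a sycamore twist along a triangle and whose groups $MH_{4,5}$ have different ranks.

## 2. Proof of Theorem A

Call a family of sets *convex* if it contains every set lying between two of its members under inclusion.

Let $\mathcal C$ be a convex family of nonempty chains in a finite poset, and let $D$ be the simplicial complex it generates. By convexity, $D\setminus\mathcal C$ is a subcomplex. Put
$$\langle\mathcal C\rangle=|D|/|D\setminus\mathcal C|.$$
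We use two descriptions of this space.

- It is the one-point compactification of the union of the open simplices in $\mathcal C$.
- It realizes the pointed simplicial set whose non-base simplices are the weakly increasing tuples with underlying set in $\mathcal C$. Faces that leave $\mathcal C$ go to the base point.

Write $[0,\ell]=\{0,\dots,\ell\}$. We apply this construction to three families in $V\times[0,\ell]$:

- $W_\ell$ comes from all nonempty chains;
- $U_\ell(a)$ comes from the chains containing $(a,0)$;
- $T_\ell(a,b)$, for $\ell\ge1$, comes from the chains containing $(a,0)$ and $(b,\ell)$.

The space $U_\ell(a)$ is the cone on $\Delta P_\ell(a)$ modulo its base. If $d(a,b)\le\ell$, then $T_\ell(a,b)$ is the contractible join $\Delta^1*\Delta I_\ell(a,b)$ modulo $\partial\Delta^1*\Delta I_\ell(a,b)$. Hence
$$U_\ell(a)\simeq\Sigma\Delta P_\ell(a),\qquad T_\ell(a,b)\simeq\Sigma^2\Delta I_\ell(a,b).\tag{2}$$
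If $d(a,b)>\ell$, then $T_\ell(a,b)$ is a point.

**Lemma 1.** Forgetting times gives:

(a) a homology isomorphism $W_\ell\to(N_\ell)_+$;

(b) a homotopy equivalence $\varepsilon:U_\ell(a)\to M^\ell(a,\cdot)$;

(c) an isomorphism $T_\ell(a,b)/F\cong M^\ell(a,b)$, where $F$ is a subcomplex with $F\simeq\Sigma M^{\ell-1}(a,b)$.

*Proof.* In each of the three spaces, let $F_n$ consist of the base point and the simplices $((x_0,s_0),\dots,(x_k,s_k))$ with $L(\mathbf x)\le n$. Then $F_{-1}$ is the base point and $F_\ell$ is the whole space.

Suppose $L(\mathbf x)=n$. Put $m=\ell-n$ and define the *slacks*
$$r_i=s_i-L(x_0,\dots,x_i).$$
The pairs $(x_i,s_i)$ form a weakly increasing tuple in $V\times[0,\ell]$ exactly when $0\le r_0\le\dots\le r_k\le m$. This says that $\mathbf r$ is a $k$-simplex of the standard simplicial set $\Delta^m$.

A deletion that preserves $L(\mathbf x)$ does not change the remaining slacks. The tuple contains $(a,0)$ exactly when $x_0=a$ and $r_0=0$. It contains $(b,\ell)$ exactly when $x_k=b$ and $r_k=m$.

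Let $\partial_j\Delta^m$ be the facet omitting $j$. We obtain the following isomorphisms of pointed simplicial sets:
$$
F_n/F_{n-1}\cong
\begin{cases}
M^n(X)\wedge\Delta^m_+&\text{for }W_\ell,\\
M^n(a,\cdot)\wedge(\Delta^m/\partial_0\Delta^m)&\text{for }U_\ell(a),\\
M^n(a,b)\wedge\bigl(\Delta^m/(\partial_0\Delta^m\cup\partial_m\Delta^m)\bigr)&\text{for }T_\ell(a,b).
\end{cases}\tag{3}
$$

For $W_\ell$, forgetting times induces the projections $M^n(X)\wedge\Delta^m_+\to M^n(X)$. These are homotopy equivalences, so the five lemma gives (a).

For $U_\ell(a)$, the second factor is $S^0$ if $m=0$ and is contractible if $m\ge1$. By induction on $n$, the subcomplex $F_{\ell-1}$ is contractible. This gives (b).

For $T_\ell(a,b)$, the second factor is $S^0$ if $m=0$ and $S^1$ if $m=1$. It is contractible if $m\ge2$, because the two facets then meet in a nonempty simplex. So $F_{\ell-2}$ is contractible, and $F=F_{\ell-1}\simeq\Sigma M^{\ell-1}(a,b)$. This gives (c). ∎

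*Proof of Theorem A.* The first equivalence follows from (2) and Lemma 1(b).

For the second, consider the quotient maps
$$U_\ell(a)\to T_\ell(a,b)\to M^\ell(a,b).$$
Their composite is $\varepsilon$ followed by the projection onto the wedge summand $M^\ell(a,b)$. Since $\varepsilon$ is a homotopy equivalence, the second map has a homotopy section. By Lemma 1(c), this section and the inclusion of $F$ give a homology isomorphism
$$M^\ell(a,b)\vee\Sigma M^{\ell-1}(a,b)\longrightarrow T_\ell(a,b).\tag{4}$$

Suppose $\ell\ge2$ and $d(a,b)\le\ell$. Then $I_\ell(a,b)$ is nonempty, so $T_\ell(a,b)$ is simply connected by (2). Its homotopy retract $M^\ell(a,b)$ is then simply connected as well. So is $\Sigma M^{\ell-1}(a,b)$, because $M^{\ell-1}(a,b)$ has only one vertex. By Whitehead's theorem, (4) is a homotopy equivalence.

If $\ell=1$ and $d(a,b)\le1$, both sides of (4) are circles. ∎

The homology isomorphism (4) also holds when $d(a,b)>\ell$, since both sides are then points.

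## 3. Twisting a poset along a ladder

The causal poset of an edge has two incomparable elements at each time, and any two elements at different times are comparable. The next lemma concerns arbitrary posets glued along such a "ladder".

**Lemma 2.** Let $P$ and $P'$ be partial orders on a finite set $A\sqcup\Lambda\sqcup B$, where $\Lambda=\{z_i^+,z_i^-:1\le i\le n\}$. Call $\{z_i^+,z_i^-\}$ *level $i$*. Assume:

- **(L1)** In both orders, $z_i^+$ and $z_i^-$ are incomparable, and both lie below both elements of level $j$ whenever $i<j$.
- **(L2)** In both orders, if an element of $A$ and an element of $B$ are comparable, then some element of $\Lambda$ lies between them.
- **(L3)** The two orders agree on $A\cup\Lambda$. On $B\cup\Lambda$ they differ by exchanging $z_i^+$ and $z_i^-$ for all $i$.

Put $Q=A\cup B$ and fix a partition $Q=Q_1\sqcup Q_2$. Let $\mathcal F$ be a convex family of subsets of $Q$, each of which meets both $Q_1$ and $Q_2$. Let $\mathcal C$ and $\mathcal C'$ be the families of chains $c$ of $P$ and of $P'$, respectively, with $c\cap Q\in\mathcal F$. Then
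$$\langle\mathcal C\rangle\simeq\langle\mathcal C'\rangle.$$

The idea is that each level contributes one real coordinate, which the twist reflects. With one spare coordinate, these reflections can be performed continuously, as rotations. The chains on which this fails contribute nothing. Discarding them is analogous to discarding the non-twistable paths in [R].

*Proof.* Say that $x\in Q$ *blocks* level $i$ if $x$ is incomparable with at least one element of that level. By (L3), this does not depend on which order is used. Call $\sigma\subseteq Q$ *good* if no level is blocked both by an element of $\sigma\cap A$ and by an element of $\sigma\cap B$.

For a chain $\sigma\subseteq Q$ of $P$, let $E_i(\sigma)\subseteq\mathbb R$ be the union of

- the point $0$;
- the ray $(0,\infty)$, if $z_i^+$ is comparable with every element of $\sigma$;
- the ray $(-\infty,0)$, if $z_i^-$ is comparable with every element of $\sigma$.

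Put $E(\sigma)=\prod_iE_i(\sigma)$. Primes will denote the same constructions for $P'$.

**Step 1. The two orders have the same good chains.**

Let $x<y$ in $P$, where $x$ and $y$ belong to a good set. If both lie in $A$ or both lie in $B$, then $x<y$ in $P'$ by (L3).

Otherwise (L2) gives $x<z<y$ with $z$ in some level $i$, and at least one of $x,y$ does not block this level. Suppose $x$ does not. Then $x$ lies below both elements of level $i$, in both orders. In $P'$, the element $y$ lies above one of them, so $x<y$ in $P'$. The case where $y$ does not block level $i$ is dual.

The same argument applies with $P$ and $P'$ exchanged.

**Step 2. If a chain $\sigma\subseteq Q$ is not good, then some $E_i(\sigma)$ is a closed half-line.**

Choose $x<y$ in $\sigma$, one in $A$ and one in $B$, that both block a level $i$. There are consecutive elements $x_1<y_1$ of $\sigma$, one in $A$ and one in $B$, with $x\le x_1<y_1\le y$. By (L2), we have $x_1<z<y_1$ for some $z$ in a level $j$. This $z$ is comparable with every element of $\sigma$.

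If $j<i$, then $x$ lies below all of level $i$. If $j>i$, then $y$ lies above all of level $i$. Both are impossible, so $j=i$. Since level $i$ is blocked, $z$ is its only element comparable with all of $\sigma$.

**Step 3. Coordinates.**

Write $f(S)=\sum_{x\in S}f(x)$. Let $Z$ be the space of pairs $(f,v)\in\mathbb R_{\ge0}^Q\times\mathbb R^n$ such that

- $f(Q_1)=f(Q_2)=1$;
- $\operatorname{supp}f$ belongs to $\mathcal F$ and is a chain of $P$;
- $v\in E(\operatorname{supp}f)$.

Let $\lambda$ be the barycentric coordinates of a point in an open simplex of $\mathcal C$. Put
$$u=\log\frac{\lambda(Q_1)}{\lambda(Q_2)},\qquad f|_{Q_j}=\frac{\lambda|_{Q_j}}{\lambda(Q_j)},\qquad v_i=\frac{\lambda(z_i^+)-\lambda(z_i^-)}{\lambda(Q)}.$$
By (L1), this is a homeomorphism from the union of those open simplices onto $\mathbb R\times Z$. Its inverse assigns the weights $fe^u/(1+e^u)$ on $Q_1$, $f/(1+e^u)$ on $Q_2$, and $\max(\pm v_i,0)$ on $z_i^\pm$, and then normalizes.

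Writing $(-)^+$ for one-point compactification, we get
$$\langle\mathcal C\rangle\cong(\mathbb R\times Z)^+=\Sigma Z^+.$$

**Step 4. Adding angles.**

Let $\Theta(\sigma)$ be the set of $\theta\in[0,1]^n$ such that

- $\theta_i=0$ if an element of $\sigma\cap A$ blocks level $i$;
- $\theta_i=1$ if an element of $\sigma\cap B$ blocks level $i$.

Here $[0,1]$ is the real interval. The set $\Theta(\sigma)$ is a nonempty face of the cube if $\sigma$ is good, and is empty otherwise. Define
$$\widehat Z=\{(f,v,\theta):(f,v)\in Z,\ \theta\in\Theta(\operatorname{supp}f)\}.$$
Shrinking $\sigma$ enlarges $\Theta(\sigma)$, so $\widehat Z$ is closed in $Z\times[0,1]^n$. The projection to $Z$ is therefore proper, and it extends to $\pi:\widehat Z^+\to Z^+$.

The space $Z$ is a locally closed union of open cells of $\Delta^{Q_1}\times\Delta^{Q_2}\times[-\infty,\infty]^n$, where each interval is subdivided at $0$. The same holds for $\widehat Z$ in the product of this complex with $[0,1]^n$. So $Z^+$ and $\widehat Z^+$ are finite CW complexes, and the conditions $|\operatorname{supp}f|\le m$ filter them by subcomplexes.

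On successive quotients, $\pi$ is a wedge, over the chains $\sigma\in\mathcal F$ of size $m$, of the projections
$$O_\sigma^+\wedge E(\sigma)^+\wedge\Theta(\sigma)_+\longrightarrow O_\sigma^+\wedge E(\sigma)^+.$$
Here $O_\sigma$ is the open cell of those $f$ with support $\sigma$.

If $\sigma$ is good, this projection is a homotopy equivalence. If $\sigma$ is not good, the source is a point. The target is then contractible, because by Step 2 it has the contractible smash factor $[0,\infty)^+$. Hence $\pi$ is a homology isomorphism.

The suspension of a homology isomorphism of CW complexes is a homotopy equivalence, by Whitehead's theorem applied to the suspension of each component. Therefore
$$(\mathbb R\times\widehat Z)^+\xrightarrow{\ \simeq\ }\langle\mathcal C\rangle,$$
and likewise for $P'$.

**Step 5. Rotation.**

On $\mathbb R\times\mathbb R^n$, with coordinates $(u,v)$, let $R_i(\theta_i)$ rotate the $(u,v_i)$-plane through $\theta_i$ half-turns. Put $R_\theta=R_n(\theta_n)\cdots R_1(\theta_1)$.

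Let $\sigma$ be a good chain and let $\theta\in\Theta(\sigma)$. For each $i$, exactly one of the following holds.

- No element of $\sigma$ blocks level $i$. Then $E_i(\sigma)=E_i'(\sigma)=\mathbb R$.
- Level $i$ is blocked, but only by elements of $A$. Then $\theta_i=0$ and $E'_i(\sigma)=E_i(\sigma)$.
- Level $i$ is blocked, but only by elements of $B$. Then $\theta_i=1$ and $E'_i(\sigma)=-E_i(\sigma)$.

In each case, $R_i(\theta_i)$ maps $\mathbb R\times E_i(\sigma)$ onto $\mathbb R\times E_i'(\sigma)$ and fixes the other coordinates. So $R_\theta$ maps $\mathbb R\times E(\sigma)$ onto $\mathbb R\times E'(\sigma)$.

By Step 1, the same pairs $(f,\theta)$ occur in $\widehat Z$ and in $\widehat Z'$. Keeping $(f,\theta)$ fixed and applying $R_\theta$ to $(u,v)$ therefore gives a homeomorphism $\mathbb R\times\widehat Z\to\mathbb R\times\widehat Z'$. Its inverse applies $R_\theta^{-1}$. Altogether,
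$$\langle\mathcal C\rangle\xleftarrow{\ \simeq\ }(\mathbb R\times\widehat Z)^+\cong(\mathbb R\times\widehat Z')^+\xrightarrow{\ \simeq\ }\langle\mathcal C'\rangle.\tag{5}$$
This proves the lemma. ∎

## 4. Proof of Theorem B

Put $G^\circ=V(G)\setminus\{p,q\}$ and $H^\circ=V(H)\setminus\{p,q\}$. Since $K$ is an edge, $G$ and $H$ are isometrically embedded in both $X$ and $Y$. Every path between $G^\circ$ and $H^\circ$ meets $K$.

Label the gluing vertices of $Y$ as in $G$. For any finite interval $J$ of integers, the causal orders of $X$ and $Y$ on $V\times J$ satisfy (L1)–(L3), with
$$A=G^\circ\times J,\qquad\Lambda=\{p,q\}\times J,\qquad B=H^\circ\times J.\tag{6}$$
To check (L2), let $(x,s)<(y,s')$ lie on opposite sides. Choose $c\in K$ on a shortest path from $x$ to $y$. Then $(c,s+d(x,c))$ lies between them.

### Words

Given a tuple, discard its entries in $K$ and divide the rest into maximal *runs* lying in $G^\circ$ or in $H^\circ$. Recording the side of each run gives an alternating word $w$ in the letters $\mathsf G,\mathsf H$. We call it the *word* of the tuple. A set of points with distinct times has a word too, obtained by reading it in time order.

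Deleting an entry preserves the word unless that entry forms a whole run, in which case the word gets shorter. So having a prescribed word is a convex condition. A subscript $w$ on $M^\ell$, $U_\ell$, $W_\ell$ or $C$ means that we keep only the simplices with word $w$. Faces with other words go to the base point, or to zero.

The word does not depend on the slacks. Hence (3) holds with the subscript $w$ on both sides, and the proof of Lemma 1 gives
$$U_{\ell,w}(a)\simeq M_w^\ell(a,\cdot),\qquad \widetilde C_*(W_{\ell,w})\xrightarrow{\ \sim\ }F_\ell C_w.\tag{7}$$
Here $F_\ell C_w$ is spanned by the tuples of length at most $\ell$ with word $w$. The second map is a quasi-isomorphism, and it commutes with the inclusions as $\ell$ increases.

### Part 1

We first show that a length-preserving deletion preserves the word. Suppose $x_i\in G^\circ$ forms a whole run. Its neighbours in the tuple then lie in $H$.

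If $x_i$ is an end entry, deleting it lowers the length. Otherwise there are $c,c'\in K$ with
$$d(x_{i-1},x_i)+d(x_i,x_{i+1})\ge d(x_{i-1},c)+2+d(c',x_{i+1})>d(x_{i-1},x_{i+1}),$$
so the length again drops. The same argument applies to $H^\circ$. Thus
$$M^\ell(X)=\bigvee_w\bigvee_aM^\ell_w(X;a,\cdot),$$
and similarly for $Y$.

If $|w|\le1$, the tuples with word $w$ lie in $G$ or in $H$. The corresponding summands for $X$ and $Y$ are then isomorphic.

Let $|w|\ge2$. By symmetry we may assume that $w$ begins with $\mathsf G$; for the other words, label the gluing vertices of $Y$ as in $H$. Only vertices $a\in V(G)$ contribute. By (7), it suffices to prove
$$U_{\ell,w}(X;a)\simeq U_{\ell,w}(Y;a).$$

Take the two posets (6) with $J=\{1,\dots,\ell\}$, and adjoin $(a,0)$ to $A$. Place it below the elements $(x,1)$ with $x\in V(G)$ and $d(a,x)\le1$, and below everything above those elements. For $y\in V(G)$ and $s\in J$, we then have $(a,0)<(y,s)$ exactly when $d(a,y)\le s$. Any relation from $(a,0)$ to $B$ passes through $V(G)\times\{1\}$, and hence through $\Lambda$. So (L1)–(L3) still hold.

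If $a\in G^\circ$, these orders are the causal orders. If $a\in K$, they may omit some causal relations from $(a,0)$ to $B$. This does not affect chains with word $w$, because in such a chain an element of $G^\circ\times J$ precedes all elements of $B$.

Let $\mathcal F$ consist of the subsets of $A\cup B$ that contain $(a,0)$, have distinct times, and have word $w$. This family is convex, and each member meets both $Q_1=A$ and $Q_2=B$. The two spaces in Lemma 2 are $U_{\ell,w}(X;a)$ and $U_{\ell,w}(Y;a)$. This proves part 1.

### Part 2

The argument above matches each starting vertex $a\notin K$ with itself. This proves the first assertion.

For the second, let $\ell\ge1$ and use (6) with $J=[0,\ell]$. Let $\mathcal F$ consist of the subsets of $Q$ containing $(a,0)$ and $(b,\ell)$. Take $Q_1=\{(a,0)\}$ and $Q_2=Q\setminus Q_1$. Lemma 2 gives $T_\ell(X;a,b)\simeq T_\ell(Y;a,b)$. By (4),
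$$MH_{k,\ell}(X;a,b)\oplus MH_{k-1,\ell-1}(X;a,b)\cong MH_{k,\ell}(Y;a,b)\oplus MH_{k-1,\ell-1}(Y;a,b).$$
The groups for $\ell=0$ agree. Finitely generated abelian groups cancel in direct sums, so the assertion follows by induction on $\ell$.

### Part 3

We first split the filtered complex by words. For a tuple $\mathbf x$ and a set $S$ of its runs, let $\mathbf x^S$ be obtained by replacing every entry in those runs by $p$.

We claim that $L(\mathbf x^S)\le L(\mathbf x)$. It is enough to consider consecutive entries $y,z$ of which only $y$ is replaced. Then $z$ lies in $K$ or on the side opposite to $y$. So for some $c\in K$,
$$d(y,z)\ge1+d(c,z)\ge d(p,z).$$

We can therefore define a filtered map
$$\Psi:\bigoplus_wC_w(X)\to C(X),\qquad\Psi(\mathbf x)=\sum_S(-1)^{|S|}\mathbf x^S.$$
If $x_i$ does not form a whole run, then deleting the $i$th entry commutes with every operation $\mathbf x\mapsto\mathbf x^S$. If $x_i$ forms a whole run $\rho$, then the $i$th faces of the terms indexed by $S$ and $S\cup\{\rho\}$ cancel, for each $S$ not containing $\rho$. Hence $\Psi$ is a chain map.

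For $S\ne\emptyset$, the tuple $\mathbf x^S$ has fewer entries outside $K$ than $\mathbf x$ has. So $\Psi$ is unitriangular on each filtration stage, and is a filtered isomorphism. The same holds for $Y$.

It remains to compare $C_w(X)$ with $C_w(Y)$. They are isomorphic as filtered complexes if $|w|\le1$. Let $|w|\ge2$. By symmetry we may assume this time that $w$ *ends* with $\mathsf G$.

Apply Lemma 2 to (6) with $J=[0,\ell]$, $Q_1=A$ and $Q_2=B$. Let $\mathcal F$ consist of the subsets with distinct times and word $w$. For each $\ell$, this gives a zigzag (5) between $W_{\ell,w}(X)$ and $W_{\ell,w}(Y)$.

These zigzags are compatible as $\ell$ increases. Let $\sigma\in\mathcal F$ be a chain with times at most $\ell$. Its last element lies in $A$. By (L2), each element of $\sigma\cap B$ lies below an element of $\Lambda$ of time at most $\ell$. So no element of $\sigma\cap B$ blocks the level at time $\ell+1$.

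We may therefore extend $f$ by zero and set $v_{\ell+1}=\theta_{\ell+1}=0$. This defines closed embeddings of the spaces $\widehat Z,\widehat Z'$ for $\ell$ into those for $\ell+1$. They cover the inclusions $W_{\ell,w}\subseteq W_{\ell+1,w}$. They commute with the rotations, because $R_{\ell+1}(0)$ is the identity.

Take reduced singular chains, sum over $\ell$, and let a variable $t$ act by these inclusions. Together with (7), this gives a zigzag of quasi-isomorphisms of complexes of graded $\mathbb Z[t]$-modules between
$$\bigoplus_\ell F_\ell C_w(X)\qquad\text{and}\qquad\bigoplus_\ell F_\ell C_w(Y).$$
Both are bounded-below complexes of free graded $\mathbb Z[t]$-modules, with one generator of weight $L(\mathbf x)$ for each tuple $\mathbf x$. They are therefore chain homotopy equivalent over $\mathbb Z[t]$, by weight-preserving maps and homotopies. Weight-preserving $\mathbb Z[t]$-linear maps between these modules are exactly the filtered maps between the original ones. This proves part 3. ∎

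## 5. Proof of Theorem C

Start with a triangle $K$ on $c_1,c_2,c_3$, and fix a two-element set $J\subset\{1,2,3\}$.

- Form $G$ by adding vertices $a,g,g_1,g_2$ and the edges $ag_i,\ gg_i,\ g_ic_i,\ gc_i$ for $i=1,2$.
- Form $H_J$ by adding vertices $b,h,h_1,h_2,h_3$, the edges $bh_j,\ h_jc_j,\ hc_j$ for $j=1,2,3$, and the edges $hh_j$ for $j\in J$.

Put $X=G\cup H_{\{1,2\}}$ and $Y=G\cup H_{\{1,3\}}$. Regluing $X$ by $\alpha=(c_2\,c_3)$ gives $Y$, after exchanging the names $h_2$ and $h_3$. Each $h_j$ projects to $c_j$, while each of $h$ and $b$ is equidistant from the vertices of $K$. So this is a sycamore twist.

### The component from $a$ to $b$

In both graphs the distances are as follows.

| $x$ | $a$ | $g_1,g_2$ | $g$ | $c_1,c_2$ | $c_3,h$ | $h_1,h_2$ | $h_3$ | $b$ |
|---|---|---|---|---|---|---|---|---|
| $d(a,x)$ | 0 | 1 | 2 | 2 | 3 | 3 | 4 | 4 |
| $d(x,b)$ | 4 | 3 | 3 | 2 | 2 | 1 | 1 | 0 |

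The poset $I_4(a,b)$ is the disjoint union of the two chains $(g_i,1)<(c_i,2)<(h_i,3)$, for $i=1,2$. By (1),
$$MH_{3,4}(a,b)=0\quad\text{in both graphs.}\tag{8}$$

The elements of $I_5(a,b)$ at times $1,2,3,4$ are, respectively,
$$\{a,g_1,g_2\},\quad\{g_1,g_2,g,c_1,c_2\},\quad\{c_1,c_2,c_3,h,h_1,h_2\},\quad\{h_1,h_2,h_3,b\}.$$
Deleting an element preserves the homotopy type if there is a least element strictly above it or a greatest element strictly below it [S]. For $i=1,2$ and $j=1,2,3$, delete in turn:

1. $(g_i,2)$, for which the least element above is $(c_i,3)$;
2. $(h_i,3)$, for which the greatest element below is $(c_i,2)$;
3. $(c_i,2)$, for which the only element below is $(g_i,1)$;
4. $(c_j,3)$, for which the only element above is $(h_j,4)$.

Each remaining vertex occurs at only one time, so we omit the times. The remaining relations, with $i=1,2$, are
$$a<h_1,h_2,\qquad g_i<h_1,h_2,h_3,b,\qquad g_i<g<h_1,h_2,\qquad g_i<h<h_j\ \ (j\in J).$$
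The order complex is thus a graph with two cones attached. The cone with apex $g$ is attached along the 4-cycle $\{g_1,g_2\}*\{h_1,h_2\}$. The cone with apex $h$ is attached along the 4-cycle $\{g_1,g_2\}*\{h_j:j\in J\}$.

These two cycles coincide for $X$ and are linearly independent for $Y$. So the second homology group is $\mathbb Z$ for $X$ and $0$ for $Y$. By (1) and (8),
$$MH_{4,5}(X;a,b)\cong\mathbb Z,\qquad MH_{4,5}(Y;a,b)=0.\tag{9}$$

### Passing to the total group

We must rule out compensation by the other components. Add to $X$ a vertex $b'$ adjacent to $h_1,h_2,h_3$, and call the result $X_\emptyset$. For $S\subseteq\{a,b\}$, put $X_S=X_\emptyset-S$. Define $Y_S$ in the same way. Each pair $(X_S,Y_S)$ differs by a sycamore twist along $K$, and each graph has at most 13 vertices. Write $\beta=\operatorname{rank}MH_{4,5}$.

The maps $a\mapsto g$ and $b\mapsto b'$, each fixing all other vertices, are commuting 1-Lipschitz retractions of $X_\emptyset$. By functoriality [HW], they induce commuting idempotents $e,e'$ on the magnitude chain complex $MC_{*,5}(X_\emptyset)$. The images of $e$, $e'$ and $ee'$ are the magnitude complexes of $X_{\{a\}}$, $X_{\{b\}}$ and $X_{\{a,b\}}$. Splitting by these idempotents gives
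$$\sum_S(-1)^{|S|}\beta(X_S)=\operatorname{rank}H_4(D),\qquad D=MC_{*,5}(X_\emptyset)/(\operatorname{im}e+\operatorname{im}e').$$

The complex $D$ has as a basis the nondegenerate tuples of length 5 that contain both $a$ and $b$. It splits according to endpoints. Since $d(a,b)=4$, its summands are, up to reversal, the following.

- **Endpoints $(a,b)$.** These tuples avoid $b'$, because $d(a,b')+d(b',b)=6$. The summand is $MC_{*,5}(X;a,b)$.
- **Endpoints $(a,h_j)$ or $(g_i,b)$.** These tuples consist of a tuple of length 4 from $a$ to $b$, with one further step at an end. Deleting $a$ or $b$ gives zero in $D$. So the summand is $MC_{*-1,4}(X;a,b)$, up to the sign of the differential. By (8), it contributes nothing to $H_4$.

Thus $H_4(D)\cong MH_{4,5}(X;a,b)^{\oplus2}$. The same argument applies to $Y$. By (9),
$$\sum_{S\subseteq\{a,b\}}(-1)^{|S|}\bigl(\beta(X_S)-\beta(Y_S)\bigr)=2.\tag{10}$$
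Hence $\beta(X_S)\ne\beta(Y_S)$ for at least one of the four sets $S$. ∎

**Remark.** Formula (10) also gives one specific counterexample, on 45 vertices. Take the one-point unions at $c_1$
$$X_\emptyset\vee X_{\{a,b\}}\vee Y_{\{a\}}\vee Y_{\{b\}}\qquad\text{and}\qquad Y_\emptyset\vee Y_{\{a,b\}}\vee X_{\{a\}}\vee X_{\{b\}}.$$
Since $\alpha$ fixes $c_1$, they differ by a sycamore twist along the union of the four triangles. Magnitude homology in positive degrees is additive under one-point unions [HW]. So the ranks of their groups $MH_{4,5}$ differ by exactly 2.
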